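# Provable recovery of binary black hole orbital dynamics from a single gravitational waveform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keith, Khadse, and Field showed in numerical examples that equations of motion for a binary black hole can be learned from one gravitational waveform. We prove a recovery theorem for their family of models in the inspiral regime, using one real time series with unknown source orientation and initial conditions. If two smooth, nondegenerate inspirals of duration $T$ have waveforms at root-mean-square distance $\delta$, then their equations of motion agree along the inspiral to $O(\delta^{1-\eta}+T^{-N})$ for every $\eta>0$ and $N$. The bound holds through resonance crossings. In white noise, least squares attains the optimal error $1/\mathrm{SNR}$, up to arbitrarily small powers and the same remainder. For conservative motion, six radial periods determine the dynamics exactly and explicit formulas replace network training. We also construct distinct models with identical waveforms, which shows where exact recovery fails.

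## I. Introduction

An equation of motion is traditionally tested by solving it and comparing the solution with measurements. Data-driven modeling reverses this order and selects the equation that best fits the measurements. This is justified only if a good fit forces the equation to be correct.

This paper addresses that question for binary black hole (BBH) systems. Keith, Khadse, and Field [1] inserted neural networks into the Newtonian orbital equations and trained them on the real part of one gravitational wave (GW) mode. Their evidence consists of three numerical examples. Yoo, Boyle, and Deppe [2] extended the approach to post-Newtonian corrections, and noted that different corrections can give nearly the same waveform error. Bayley, Messenger, and Woan [3] reconstructed general source motions and found the problem highly degenerate. To our knowledge, no uniqueness theorem or error bound is available for this form of waveform inversion.

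Our main result is that **the waveform error controls the error in the equations of motion**, including radiation reaction, almost linearly and to all orders in the ratio of the orbital and inspiral time scales (Theorem 2). It leads to a nearly optimal guarantee for noisy data (Theorem 3). For conservative systems we obtain exact uniqueness and an inversion formula (Theorem 1).

Related theory covers different settings. Ryan's theorem and its extensions [4] recover multipole moments from the frequencies of nearly circular, nearly equatorial inspirals. Nonparametric error bounds for differential equations [5] assume that the full state is observed. The closest result is that of Chen, Cheng, and Wu [6]. Using little smoothness, they identify finitely many slowly modulated sinusoids with separated frequencies, to first order in the modulation rate. An eccentric waveform has infinitely many harmonics, and their frequencies cross.

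Our proof uses several classical ideas. These are Prony's annihilating polynomials on a window of Fine–Wilf type [7], a Remez-type inequality [8], and the interpolation of stability estimates familiar in statistical inverse problems [9]. All results are analytical.

## II. Methodology

### A. BBH modeling

In units with $G=c=M=1$, the models of Ref. [1] are

$$
\begin{aligned}
\dot\phi&=\frac{(1+e\cos\chi)^2}{p^{3/2}}\big(1+\mathcal F_1(\cos\chi,p,e)\big), &\dot p&=\mathcal F_3(p,e),\\
\dot\chi&=\frac{(1+e\cos\chi)^2}{p^{3/2}}\big(1+\mathcal F_2(\cos\chi,p,e)\big), &\dot e&=\mathcal F_4(p,e).
\end{aligned}\tag{1}
$$

Here $\phi$ is the orbital angle, $\chi$ the anomaly, $p$ the semi-latus rectum, and $e$ the eccentricity. On an observation interval $[0,T]$, the last two are functions of the slow time $\tau=t/T$. We therefore study

$$
\dot\phi=f(\chi,\tau),\qquad \dot\chi=g(\chi,\tau),\qquad r=\frac{p(\tau)}{1+e(\tau)\cos\chi}.\tag{2}
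$$

The unknown $U=(p,e,f,g)$ is a smooth function on the cylinder $(\mathbb R/2\pi\mathbb Z)\times[0,1]$, with $p,f,g>0$ and $0<e<1$. It gives all four $\mathcal F_j$ along the observed track in the $(p,e)$ plane. In particular, $\mathcal F_3=p'/T$ and $\mathcal F_4=e'/T$. Values of $\mathcal F_j$ off this track do not affect the signal.

### B. Quadrupole formula and the loss function

Consider a source at inclination $\iota$ and a detector with constant antenna factors $F_+,F_\times$. In the quadrupole approximation, the response is proportional to the second time derivative of

$$
r^2\left[\tfrac12F_+\sin^2\iota+\tfrac12F_+(1+\cos^2\iota)\cos2\phi+F_\times\cos\iota\,\sin2\phi\right].
$$

After shifting $\phi$ and dividing by the amplitude, any nonzero response becomes

$$
w=\ddot q,\qquad q=r^2(a+\cos2\phi),\qquad |a|\le1.\tag{3}
$$

Reference [1] treats $a=0$, whereas we leave $a$ unknown. If the amplitude is also unknown, we absorb it into $p$, which is then recovered up to a constant factor.

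A *model* consists of $U$, $a$, and the initial phases $\chi_0$ (mod $2\pi$) and $\phi_0$ (mod $\pi$). Tildes mark a second model, and $\Delta U=U-\tilde U$. We compare waveforms and phases by

$$
\|w-\tilde w\|^2=\frac1T\int_0^T(w-\tilde w)^2dt,\qquad
y(t)=|e^{i\chi}-e^{i\tilde\chi}|+|e^{2i\phi}-e^{2i\tilde\phi}|.
$$

The first quantity is the continuous-time version of the loss in Ref. [1].

### C. Admissible models

Holding $\tau$ fixed in Eq. (2) gives a *frozen orbit*. Its radial period and the angle swept in one period are

$$
P=\int_0^{2\pi}\frac{d\chi}{g},\qquad \Phi=\int_0^{2\pi}\frac{f}{g}\,d\chi .
$$

On this orbit, $Z=r^2e^{2i\phi}$ satisfies $Z(t+P)=\lambda Z(t)$ with $\lambda=e^{2i\Phi}$. Thus $\dot Z$ has the familiar line spectrum of an eccentric binary (see, e.g., [10]), with frequencies and amplitudes

$$
\nu_n=\frac{2\Phi+2\pi n}{P},\qquad c_n=\frac1P\int_0^P\dot Z\,e^{-i\nu_nt}\,dt .
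$$

The moduli $|c_n|$ do not depend on the initial phases. We measure nondegeneracy by

$$
d(\tau)=\min\{|\sin2\Phi|,\,|c_{-1}|,\,|c_0|,\,|c_1|,\,|c_2|\},\tag{4}
$$

and call an orbit *resonant* if $\sin2\Phi=0$.

Fix $K\ge2$ and constants $K_0,K_1,\dots$. The class $\mathcal K$ consists of the models satisfying the following conditions.

- **(A1)** $K^{-1}\le p,f,g\le K$, $\;K^{-1}\le e\le1-K^{-1}$, and $\|U\|_{C^k}\le K_k$ for every $k$.
- **(A2)** For every $s>0$, the set $\{\tau:d(\tau)<s\}$ has measure at most $Ks^{1/K}$.

Condition (A1) describes a bound orbit that evolves smoothly on the time scale $T$. Condition (A2) allows resonance crossings and zeros of the harmonics.

For analytic $U$, as produced by networks with analytic activations, (A2) holds for some $K$ provided that $d(\tau)>0$ at a single time. Indeed, $\sin^22\Phi$ and the four $|c_n|^2$ are then nonzero analytic functions on $[0,1]$, so they have finitely many zeros, each of finite order.

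Throughout, $C$ denotes a constant that may depend on $\mathcal K$ and on the exponents in the statement. It never depends on $T$, the noise level, or the particular models.

## III. Results

We first treat conservative motion, then inspirals, and finally the obstructions to uniqueness. The longer proofs are in the Appendix.

### A. Extreme mass ratio systems

A model is *conservative* if $U$ is independent of $\tau$, as for a test particle.

**Theorem 1.** *Two conservative models with $d,\tilde d>0$ whose waveforms agree on $[0,3P+3\tilde P]$ are identical. That is, they have the same $p,e,f,g,a$ and initial phases.*

No prior knowledge of the period is required. Almost every bound Schwarzschild geodesic has $d>0$. To see this, note that $\Phi$ and $|c_n|^2$ are analytic on the connected region $0<e<1$, $p>6+2e$, and that $\Phi$ is not constant. As $p\to\infty$, the rescaled orbit becomes Keplerian. With unit semimajor axis and mean anomaly $l$,

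$$
re^{i\phi}=-\tfrac32e+(1-\tfrac12e^2)e^{il}+\tfrac12e\,e^{2il}+\tfrac38e^2e^{3il}+\tfrac18e^2e^{-il}+O(e^3).
$$

Squaring shows that the lines $n=-1,0,1,2$ of $Z$ have nonzero frequencies and leading coefficients $-3e,\,1,\,e,\,e^2$. Hence none of the functions in Eq. (4) vanishes identically, and their zero sets have measure zero.

The inversion can be written explicitly. Define

$$
V(t)=\int_{-P}^{P}(P-|s|)\,w(t+s)\,ds=q(t+P)-2q(t)+q(t-P).
$$

The periodic term $ar^2$ cancels, and the addition formulas give

$$
\begin{gathered}
V(t+P)+V(t-P)=2\cos(2\Phi)\,V(t),\\
r^2\cos2\phi=-\frac{V(t)}{4\sin^2\Phi},\qquad
r^2\sin2\phi=\frac{V(t+P)-V(t-P)}{8\sin^2\Phi\,\sin2\Phi}.
\end{gathered}\tag{5}
$$

The first identity determines $\cos2\Phi$, and the condition $\dot\phi>0$ fixes the sign of $\sin2\Phi$. The extrema of $r$ give $p$ and $e$. Equation (2) then gives $\chi$, $f$, and $g$, and Eq. (3) gives $a$.

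Only the scalar $P$ must be searched for. If $P\le T/6$, Theorem 1 shows that exactly one trial period in $(0,T/6]$ yields a nondegenerate model with that period that reproduces the data.

For geodesic motion, one waveform also determines the dynamics of orbits that were never observed.

**Corollary.** *Suppose that an orbit as in Theorem 1 is a timelike geodesic of an unknown metric $-A(r)dt^2+B(r)dr^2+r^2d\Omega^2$. Then its waveform (3) determines $A$ and $B$ between periapsis and apoapsis, and hence every geodesic in that shell.*

*Proof.* Let $E$ and $L$ be the specific energy and angular momentum, and let $j=r^2\dot\phi$. The conservation laws and the normalization of the four-velocity read

$$
A=\frac EL\,j,\qquad \frac{B\dot r^2}{j^2}=\frac{E}{L}\,\frac1j-\frac1{r^2}-\frac1{L^2}.
$$

At the turning points $r_\pm$, the second relation gives two linear equations for $E/L$ and $1/L^2$. They are independent, because $j(r_+)=j(r_-)$ would force $r_+=r_-$. The two relations then give $A$ and $B$. ∎

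An unknown amplitude multiplies the recovered metric by a constant, which leaves its geodesics unchanged.

### B. Orbital dynamics with radiation reaction

#### 1. Eccentric orbits from clean GW observations

**Theorem 2.** *For all integers $k,N\ge0$ and every $\eta\in(0,1)$, there is a constant $C$ such that, for all $T\ge1$ and any two models in $\mathcal K$,*

$$
\|U-\tilde U\|_{C^k}+|a-\tilde a|\le C\left(\|w-\tilde w\|^{1-\eta}+T^{-N}\right).\tag{6}
$$

*Moreover, $\sup_ty(t)$ is at most $T$ times the right-hand side.*

The estimate is global: the two models need not be close, and it does not matter how the second was found. With $k=1$, it controls $p'=T\mathcal F_3$ and $e'=T\mathcal F_4$. Radiation reaction is therefore recovered on its natural scale $1/T$.

Allowing resonance crossings matters in practice. For nearly circular Schwarzschild orbits, $\Phi\approx2\pi(1-6/p)^{-1/2}$, so resonances occur near $p=50/3,\ 54/5,\dots$.

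Simply freezing the orbit over a few periods would leave an error of order $1/T$. The proof uses the sharper fact that the freezing errors of two models differ by $1/T$ *times the distance between the models*. Interpolation absorbs this term and also fills the gaps around the resonances.

#### 2. Eccentric orbits from noisy GW measurements

Suppose that we observe $dY=w\,dt+\sigma\,dW$ on $[0,T]$, where $W$ is Brownian motion. Set $\rho=\sqrt T/\sigma$, so that the matched-filter signal-to-noise ratio (SNR) is $\rho\|w\|$.

Let $\mathcal N\subset\mathcal K$ be a smallest $(T\rho)^{-1}$-net for the distance $y(0)+|\Delta a|+\|\Delta U\|_{C^2}$. The least-squares estimator, marked by a hat, is the member of $\mathcal N$ that minimizes $\int\tilde w^2dt-2\int\tilde w\,dY$.

**Theorem 3.** *For all $k,N,\eta$ as above, all $T,\rho\ge1$, and every true model in $\mathcal K$,*

$$
\mathbb E\left[\|\hat U-U\|_{C^k}+|\hat a-a|\right]\le C\left(\frac{(T\rho)^\eta}{\rho}+T^{-N}\right).\tag{7}
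$$

*Conversely, suppose that $\mathcal K$ contains a model together with all sufficiently small constant shifts of its eccentricity. Then every estimator has worst-case expected error at least $c/\rho$, with $c>0$ independent of $T$ and $\rho$.*

Whenever $\rho$ lies between two positive powers of $T$, the minimax error is therefore $\rho^{-1+o(1)}$. At the level of exponents, learning four unknown functions costs no more than measuring one parameter.

#### 3. Quasi-circular orbits

Now let $e\equiv0$, $f=f(\tau)$, and $g\equiv1$, with $a$ and $\chi_0$ fixed. Equations (6) and (7) remain valid under the other bounds in (A1), without (A2).

Only Lemma 1 of the Appendix needs replacing. A frozen orbit has $\dot q=-2p^2f\sin(2ft+2\phi_0)$. On any interval, the map from $(p,f,e^{2i\phi_0})$ to this function modulo constants is injective. Its differential is injective too, because $1$, $\sin\theta$, $\cos\theta$, and $t\cos\theta$ are linearly independent for $\theta=2ft+2\phi_0$. A smooth injective immersion has a Lipschitz inverse on compact parameter sets. This gives Lemma 1 with $d$ replaced by $1$.

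### C. Indistinguishable models

Theorem 1 fails without a nondegeneracy hypothesis, and the remainder in Theorem 2 cannot in general be deleted.

**Proposition.** *(i) A resonant conservative model with $a=0$ shares its waveform with an infinite-dimensional family of conservative models. (ii) For fixed $T$, any model (2) shares its waveform with an infinite-dimensional family of models arbitrarily close to it.*

*Proof.* Choose a time interval on which $\sin\chi\ne0$ and $a+\cos2\phi\ne0$. For a small smooth function $\psi$ supported there, put

$$
\tilde\phi=\phi+\psi,\qquad \tilde r^2=r^2\,\frac{a+\cos2\phi}{a+\cos2\tilde\phi}.
$$

Then $\tilde q=q$. Keeping $p$ and $e$ fixed, $\tilde r$ defines a smooth increasing anomaly $\tilde\chi$ close to $\chi$.

For (ii), add to $f$ and $g$ the functions of $\tau$ given by $\dot{\tilde\phi}-f(\tilde\chi,\tau)$ and $\dot{\tilde\chi}-g(\tilde\chi,\tau)$ at $t=T\tau$. The new orbit solves the new equations.

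For (i), extend $\psi$ with period $P$. Both $\cos2\phi$ and $\cos2\tilde\phi$ are multiplied by $\lambda=\pm1$ after one period, so $\tilde r$ is periodic. Hence $\dot{\tilde\phi}$ and $\dot{\tilde\chi}$ are periodic functions of $\tilde\chi$. ∎

These examples also occur within the family (1). In (ii), a function of $\tau$ is a function of $p$ whenever $p'<0$. In (i), for an orbit starting at an apsis with $\phi_0=0$, an odd $\psi$ keeps $f$ and $g$ even in $\chi$. Since Kepler orbits have $\Phi=2\pi$, the Newtonian base model of Ref. [1] is not identifiable for these initial data. Periapsis precession is what restores uniqueness.

## IV. Discussion

We have shown that one real waveform determines the equations of motion along a smooth, nondegenerate inspiral, up to an error smaller than any power of $1/T$. The inversion is almost Lipschitz stable and nearly optimal in noise. This replaces the numerical evidence of Ref. [1] with a guarantee for the inspiral regime, and removes the need to know the orientation or the initial state.

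The guarantee has limits. It does not cover the plunge, where (A1) is not uniform. The constants are not optimized and may be large, so we make no claim about a practical SNR threshold. The net estimator is not an efficient algorithm, although Eq. (6) applies to any admissible model that an optimizer returns.

As in Ref. [1], the waveform map is the quadrupole formula, which also fixes the meaning of the orbital coordinates. If the true signal lies at distance $\delta_0$ from the waveform of an admissible model, the proof of Theorem 3 recovers that model with an additional error $C\delta_0^{1-\eta}$. Higher multipoles and spin precession would require new versions of Lemma 1.

## Appendix: Methods

### 1. Stability of frozen orbits

Theorem 1 is the case $u=0$ of the following lemma, since any two conservative models satisfy (A1) for suitable constants.

**Lemma 1.** *Consider two frozen orbits of models satisfying (A1). Let $d>0$ be the smaller of their values of (4), and write $v=\dot q$. Suppose that $|v-\tilde v-c|\le u$ on $[0,3P+3\tilde P]$ for some constant $c$. With $\mu=u/d^9$,*

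$$
|\Delta a|+|\Delta p|+|\Delta e|+\sup_\chi\,\sin^2\chi\,(|\Delta f|+|\Delta g|)\le C\mu,\tag{8}
$$

$$
y(0)\le C\big(\mu+\sup_\chi|\Delta g|\big).\tag{9}
$$

*Proof.* By symmetry, assume $\tilde P\le P$. The left-hand sides are bounded, so we may assume that $\mu$ is below a small constant. Note that $d\le1$.

*Step 1: locating four lines.* Let $S$ and $\tilde S$ denote time shifts by $P$ and $\tilde P$. The three terms of

$$
v=a\,\tfrac{d}{dt}r^2+\tfrac12\dot Z+\tfrac12\dot{\bar Z}
$$

are eigenfunctions of $S$ with eigenvalues $1,\lambda,\bar\lambda$. Define

$$
R=\frac{2(S-1)(S-\bar\lambda)}{(\lambda-1)(\lambda-\bar\lambda)},\qquad
\Pi(x)=(x-1)(x-\tilde\lambda)(x-\bar{\tilde\lambda}).
$$

Then $Rv=\dot Z$ and $\Pi(\tilde S)\tilde v=0$, and both operators annihilate constants. The absolute values of their coefficients sum to at most $4/d^2$ and $8$, respectively. Since shifts commute,

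$$
|\Pi(\tilde S)\dot Z|=|\Pi(\tilde S)R(v-\tilde v-c)|\le32u/d^2\quad\text{on }[0,P].
$$

Multiply $\Pi(\tilde S)\dot Z$ by $e^{-i\nu_nt}$ and average over $[0,P]$. Because $\dot Ze^{-i\nu_nt}$ is $P$-periodic, the result is $c_n\Pi(x_n)$, where $x_n=e^{i\nu_n\tilde P}$. Hence $|\Pi(x_n)|\le32u/d^3$ for $n=-1,0,1,2$. The roots of $\Pi$ are at least $d$ apart, so each of these $x_n$ lies within

$$
\gamma=128\,u/d^5=128\,\mu d^4
$$

of a root.

*Step 2: the periods agree.* Let $\kappa=\tilde P/P\in[K^{-2},1]$, so that $x_{n+1}=x_ne^{2\pi i\kappa}$. Two of the four points are near the same root. Thus $|e^{2\pi ij\kappa}-1|\le2\gamma$ for some $j\in\{1,2,3\}$, and $\kappa$ is within $C\gamma$ of $\frac13$, $\frac12$, $\frac23$, or $1$.

If $\kappa=\frac12+O(\gamma)$, then $x_1=-x_0+O(\gamma)$, and these two points are near different roots. Either one of those roots is $1$, giving $x_0^2=1+O(\gamma)$, or they are conjugate, giving $x_0^2=-1+O(\gamma)$. In both cases $\lambda^2=x_0^4+O(\gamma)=1+O(\gamma)$.

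If $\kappa$ is within $O(\gamma)$ of $\frac13$ or $\frac23$, then $x_0,x_1,x_2$ are near three different roots. One of them satisfies $x_n=1+O(\gamma)$. Now $\lambda^2=e^{2i\nu_nP}$ equals $x_n^6$ or $x_n^3$ up to $O(\gamma)$, so again $\lambda^2=1+O(\gamma)$.

Both conclusions contradict $|\lambda^2-1|\ge2d$ when $\mu$ is small. Therefore $P-\tilde P=O(\gamma)$. It follows that $\lambda=x_0+O(\gamma)$ is within $C\gamma$ of a root $\lambda'$ of $\Pi$. Since $|\lambda-1|\ge d$, this root is $\tilde\lambda$ or its conjugate. Let $Z'$ be $\tilde Z$ or its conjugate accordingly.

*Step 3: the orbits agree.* Define $R'$ like $R$, using $\tilde S$ and $\lambda'$, so that $R'\tilde v=\dot Z'$. The coefficients of $R$ and $R'$ differ by $O(\gamma/d^3)$, and their shifts differ by $O(\gamma)$. The function $\tilde v$ is bounded and Lipschitz. Since $4P\le3P+3\tilde P$,

$$
\dot Z-\dot Z'=R(v-\tilde v-c)+(R-R')\tilde v=O(\gamma/d^3)\quad\text{on }[0,2P].
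$$

The identity $Z(t)=(\lambda-1)^{-1}\int_t^{t+P}\dot Z$ and its primed version give $Z-Z'=O(\gamma/d^4)=O(\mu)$ on $[0,P]$.

Both $|Z|$ and $|Z'|$ are bounded below, and $\dot Z/Z=2\dot r/r+2i\dot\phi$. If $Z'$ were the conjugate of $\tilde Z$, we would have $f+\tilde f=O(\mu)$, contrary to (A1). Hence $Z'=\tilde Z$. The quantities $r$, $\dot r$, $e^{2i\phi}$, and $\dot\phi$ therefore agree to $O(\mu)$ on $[0,P]$.

*Step 4: the equations agree.* Both orbits attain their extreme radii $p/(1\pm e)$ on $[0,P]$, so $\Delta p,\Delta e=O(\mu)$.

The hypothesis now gives $\Delta a\,\frac d{dt}r^2-c=O(\mu)$. The factor $\frac d{dt}r^2$ vanishes at $\chi=0$ and equals $2p^2eg$ at $\chi=\pi/2$. Hence $\Delta a=O(\mu)$.

From $\cos\chi=(p/r-1)/e$ and its time derivative, together with $\dot\phi=f$, the three differences

$$
\cos\chi-\cos\tilde\chi,\qquad g(\chi)\sin\chi-\tilde g(\tilde\chi)\sin\tilde\chi,\qquad f(\chi)-\tilde f(\tilde\chi)\tag{10}
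$$

are $O(\mu)$. Let $\theta$ be the distance from $\chi$ to $\tilde\chi$ on the circle. We claim that $\theta|\sin\chi|\le C\mu$. If the two sines have opposite signs, the second difference gives $|\sin\chi|\le C\mu$. Otherwise both angles lie in one half circle on which $|\sin|$ is concave, and so $|\cos\chi-\cos\tilde\chi|\ge\frac12\theta|\sin\chi|$.

By (10), $|\Delta f(\chi)|+|\sin\chi||\Delta g(\chi)|\le C(\mu+\theta)$. Multiplying by $|\sin\chi|$ proves (8), because $\chi$ covers the circle during $[0,P]$.

Finally, $\theta\le C\mu$ at the time when $\chi=\pi/2$. Gronwall's inequality back to $t=0$ gives $\theta(0)\le C(\mu+\sup|\Delta g|)$. With Step 3, this proves (9). ∎

### 2. Sensitivity of the orbit

**Lemma 2.** *For models satisfying (A1), $T\ge1$, and any $t_0\in[0,T]$,*

$$
\sup_t y\le C\big(y(t_0)+T\|\Delta U\|_{C^0}\big),\qquad
\sup_t|w-\tilde w|\le C\big(y(t_0)+|\Delta a|+T\|\Delta U\|_{C^2}\big).
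$$

*Proof.* Interpolate linearly between the two functions $U$, and along shortest arcs between the phases at $t_0$. This preserves (A1). Let $\xi$ and $\zeta$ be the derivatives of $\chi(t)$ and $\phi(t)$ along the interpolation, and set $h=\xi/g$. The variational equations $\dot\xi=g_\chi\xi+\Delta g$ and $\dot\zeta=f_\chi\xi+\Delta f$ become

$$
\dot h=\frac{\Delta g-g_\tau h/T}{g},\qquad
\frac d{dt}(\zeta-fh)=\Delta f-\frac{f_\tau h}{T}-f\dot h .
$$

The coefficients of $h$ are $O(1/T)$. Gronwall's inequality on $[0,T]$ therefore bounds $|h|+|\zeta|$ by $C(y(t_0)+T\|\Delta U\|_{C^0})$. Integrating along the interpolation gives the first estimate.

The second follows because $w$ is a fixed smooth function of the phases, $a$, $1/T$, and the derivatives of $U$ of order at most two. ∎

### 3. Proof of Theorem 2

We may take $k\ge2$. Write

$$
\varepsilon=1/T,\qquad\delta=\|w-\tilde w\|,\qquad X=\|\Delta U\|_{C^k}+|\Delta a|,\qquad\Lambda=12\pi K .
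$$

Then $3P+3\tilde P\le\Lambda$ at every $\tau$. Since $X$ and $y$ are bounded, we may assume that $\varepsilon$ and $\delta$ are below a small constant.

*Step 1: comparing the freezing errors.* Fix $t_0=T\tau_0\le T-\Lambda$. For $0\le\alpha\le\varepsilon$ and $0\le s\le\Lambda$, solve Eq. (2) with slow time $\tau_0+\alpha s$, starting from the true phases at $t_0$. Regard $q$ as a function of $(\chi,\phi,\tau)$. Its derivative along this solution is

$$
v_\alpha=gq_\chi+fq_\phi+\alpha q_\tau .
$$

Thus $v_0$ belongs to the frozen orbit, while $\partial_sv_\varepsilon=w(t_0+s)$.

The $\alpha$-derivatives $\xi,\zeta$ of the phases solve

$$
\dot\xi=g_\chi\xi+sg_\tau,\qquad\dot\zeta=f_\chi\xi+sf_\tau
$$

with zero initial data. By Gronwall's inequality on the fixed interval $[0,\Lambda]$, they are bounded. By the same inequality, the phases, $\xi$, and $\zeta$ differ between the two models by at most $C(X+y(t_0))$.

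The derivative $\partial_\alpha v_\alpha$ is a fixed smooth function of these quantities, of $s,\alpha,a$, and of the derivatives of $U$ of order at most two. Consequently $|\partial_\alpha(v_\alpha-\tilde v_\alpha)|\le C(X+y(t_0))$. Integrating in $\alpha$ shows that the frozen orbits satisfy the hypothesis of Lemma 1 with

$$
u=I(t_0)+C\varepsilon\big(X+y(t_0)\big),\qquad I(t_0)=\int_{t_0}^{t_0+\Lambda}|w-\tilde w|\,dt .\tag{11}
$$

*Step 2: an estimate away from degeneracies.* Let $\ell\in[4\Lambda\varepsilon,1)$, to be chosen below. Let $G$ be the set of $\tau\in[0,1-\Lambda\varepsilon]$ at which both $d$ and $\tilde d$ are at least $(\ell/8K)^K$. By (A2), its complement in $[0,1]$ has measure at most $\ell/2$.

For $\tau_0\in G$, Eqs. (9) and (11) give

$$
\mu\le C\ell^{-9K}\big[I(t_0)+\varepsilon X+\varepsilon\mu\big].
$$

Provided that $\varepsilon\ell^{-9K}$ is small, the last term can be absorbed:

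$$
\mu\le C\ell^{-9K}\big[I(t_0)+\varepsilon X\big].\tag{12}
$$

Let $\Omega$ be the set of $(\chi,\tau)$ with $\tau\in G$ and $\operatorname{dist}(\chi,\pi\mathbb Z)\ge\ell/4$. The Cauchy–Schwarz inequality gives $\int_GI(T\tau)^2d\tau\le\Lambda^2\delta^2$. Hence, by (8) and (12),

$$
\|\Delta U\|_{L^2(\Omega)}+|\Delta a|\le C\ell^{-9K-2}(\delta+\varepsilon X).\tag{13}
$$

Moreover, $\Omega$ fills at least a quarter of every coordinate square $Q$ of side $\ell$ in the cylinder.

*Step 3: filling the gaps.* Every polynomial $H$ of degree at most $n$ satisfies the Remez-type inequality

$$
\|H\|_{C^k(Q)}\le C_n\ell^{-k-1}\|H\|_{L^2(\Omega\cap Q)}.\tag{14}
$$

By scaling, it suffices to check this on the unit square, uniformly over subsets of measure at least $1/4$. If it failed, a sequence of polynomials of unit norm would tend to zero in $L^2$ on such subsets. A subsequence would converge uniformly to a nonzero polynomial whose zero set has measure at least $1/4$, which is impossible.

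Apply (14) to the Taylor polynomial of $\Delta U$ of degree $n\ge k$ on $Q$. By (A1), the $j$th derivatives of the remainder are $O(\ell^{n+1-j})$. Taking the supremum over $Q$ and using (13), we obtain

$$
X\le C_n\ell^{-b}(\delta+\varepsilon X)+C_n\ell^{\,n+1-k},\qquad b=9K+k+3 .\tag{15}
$$

The exponent $b$ does not depend on $n$. Fix $n$ with $n+1-k\ge\max\{2bN,\,b/\eta\}$, and choose

$$
\ell=\max\{\varepsilon^{1/(2b)},\,\delta^{\eta/b}\}.
$$

Then $\varepsilon\ell^{-b}\le\sqrt\varepsilon$. For small $\varepsilon$ and $\delta$, the requirements of Step 2 hold and the term containing $X$ on the right of (15) can be absorbed. Since $\ell^{-b}\delta\le\delta^{1-\eta}$ and $\ell^{n+1-k}\le\varepsilon^N+\delta$, Eq. (6) follows.

Finally, $G$ has measure at least $1/2$, so $I(t_0)\le C\delta$ for some $\tau_0\in G$. At that time, (9) and (12) give $y(t_0)\le C(\delta^{1-\eta}+X)$. Lemma 2 then yields the phase bound. ∎

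### 4. Proof of Theorem 3

We use the Kolmogorov–Tikhomirov entropy bound [11]. On the cylinder, a bounded subset of $C^{j+2}$ has an $s$-net in $C^2$ whose cardinality has logarithm $O(s^{-2/j})$. Taking $j\ge2/\eta$ and including the three scalar parameters gives $\log|\mathcal N|\le C(T\rho)^\eta$.

By Lemma 2, some member of $\mathcal N$ has a waveform $w_*$ with $\|w_*-w\|\le C/\rho$. Define, with $0/0=0$,

$$
\Xi=\max_{\mathcal N}\frac{\left|\int_0^T(\tilde w-w_*)\,dW\right|}{\sqrt T\,\|\tilde w-w_*\|}.
$$

This is a maximum of absolute values of standard normal variables, so $\mathbb E\,\Xi\le\sqrt{2\log(2|\mathcal N|)}$. Minimality of the estimator gives

$$
\|\hat w-w\|^2-\|w_*-w\|^2\le\frac{2\Xi}{\rho}\|\hat w-w_*\|\le\frac{2\Xi}{\rho}\big(\|\hat w-w\|+\|w_*-w\|\big).
$$

Therefore $\|\hat w-w\|\le\|w_*-w\|+2\Xi/\rho$, and

$$
\mathbb E\|\hat w-w\|\le C(T\rho)^{\eta/2}/\rho .
$$

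Theorem 2 with $\eta/2$ in place of $\eta$, followed by Jensen's inequality, proves (7).

For the lower bound we use Le Cam's two-point method [12]. Shift $e$ by $s=c'/\rho$ and keep the rest of the model fixed. The phases are unchanged, so $\|w-\tilde w\|\le Cs$. The Kullback–Leibler divergence between the two data laws is $\frac12\rho^2\|w-\tilde w\|^2$, which is at most $\frac12$ for small $c'$. By Pinsker's inequality, their total variation distance is at most $\frac12$. The two expected errors in $e(0)$ thus sum to at least $s/2$, and one of them is at least $c'/(4\rho)$. ∎

## References

[1] B. Keith, A. Khadse, and S. E. Field, *Learning orbital dynamics of binary black hole systems from gravitational wave measurements*, arXiv:2102.12695.

[2] J. Yoo, M. Boyle, and N. Deppe, *Learning post-Newtonian corrections from numerical relativity*, arXiv:2511.10522.

[3] J. Bayley, C. Messenger, and G. Woan, *Reconstructing source motion from gravitational wave strain*, arXiv:2407.20006.

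[4] F. D. Ryan, Phys. Rev. D **52**, 5707 (1995); C. Li and G. Lovelace, arXiv:gr-qc/0702146.

[5] K. Lahouel *et al.*, arXiv:2206.15215; C. Schötz, arXiv:2407.14989; H. Henneuse, arXiv:2503.08355.

[6] Y.-C. Chen, M.-Y. Cheng, and H.-T. Wu, *Nonparametric and adaptive modeling of dynamic seasonality and trend with heteroscedastic and dependent errors*, arXiv:1210.4672.

[7] G. de Prony, J. École Polytechnique **1**, 24 (1795); N. J. Fine and H. S. Wilf, Proc. Amer. Math. Soc. **16**, 109 (1965).

[8] Yu. A. Brudnyi and M. I. Ganzburg, Math. USSR Izv. **7**, 345 (1973).

[9] R. Nickl, *Bayesian Non-linear Statistical Inverse Problems* (EMS Press, 2023).

[10] B. G. Patterson, S. M. Tomson, and S. Fairhurst, arXiv:2411.04187.

[11] A. N. Kolmogorov and V. M. Tikhomirov, Uspekhi Mat. Nauk **14**(2), 3 (1959).

[12] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009).
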